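# Reproducing subgroups of $Sp(d,\mathbb R)$: square integrability at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the metaplectic representation of a reductive group, or for $L^2(G/H)$ with $G$ and $H$ reductive, to be contained in a multiple of the regular representation. The condition settles the critical case, where the size of matrix coefficients does not decide. For complex groups it says that generic stabilizers in phase space are finite. As an application we characterize, in every dimension, the nonunimodular triangular algebraic reproducing groups with reductive stabilizers.

## 1. Introduction

Let $\mu$ be the metaplectic representation. A closed subgroup $G$ of $Sp(d,\mathbb R)$ is *reproducing* if some $\eta\in L^2(\mathbb R^d)$ satisfies
$$f=\int_G\langle f,\mu_g\eta\rangle\,\mu_g\eta\,dg\qquad(f\in L^2(\mathbb R^d)).\tag{1.1}$$
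Wavelet and shearlet transforms arise in this way. Alberti, Balletti, De Mari and De Vito [1] listed, for $d=2$, the groups in the class $\mathcal E$ of block triangular semidirect products $\Sigma\rtimes D$, and the reproducing ones were identified in [2]. Further families appear in [8, 14]. The question behind this work is how to recognize a reproducing group in any dimension.

Call a unitary representation *square integrable* if it is contained in a multiple of the regular representation. By a theorem of Führ [13], a nonunimodular group of type I, in particular an algebraic one, is reproducing exactly when $\mu|_G$ is square integrable. For $\Sigma\rtimes D$, Mackey's method removes $\Sigma$ and leaves certain stabilizers acting on homogeneous spaces. The explicit criteria of [10] concern compact stabilizers. Noncompact reductive groups raise two basic problems:

- When is the restriction of $\mu$ to a reductive group square integrable?
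- When is $L^2(G/H)$ square integrable, for $G$ and $H$ reductive?

To first approximation both are governed by a piecewise linear function $\Delta$. If $\Delta$ takes a negative value, the representation is not tempered. If $\Delta>0$ away from the origin, it is square integrable. For $G/H$ these are theorems of Benoist and Kobayashi [4] and of Maeda and Oshima [21]; see also [20]. For $\mu$ they follow from the formula for Gaussian coefficients.

These results leave open the *critical case*, where $\Delta\ge0$ has a nontrivial zero. Here $L^2(SL(3,\mathbb R)/SL(2,\mathbb R))$ is square integrable, while $L^2(SU(2,1)/SU(1,1))$ is not, although the two spaces have the same $\Delta$. We solve both problems in all cases. Each zero of $\Delta$ gives a boundary distribution on a Levi subgroup, and square integrability holds exactly when its spectrum lies in the zero set of the Plancherel density. One consequence is that two subgroups of $Sp(3,\mathbb R)$ can be conjugate in $GL(6,\mathbb R)$ although only one is reproducing.

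The idea of reading a spectrum from boundary degenerations is due to Bernstein [6] and to Sakellaridis and Venkatesh [22]. We make no sphericity assumption. Our main tools are Harish-Chandra's wave packets [15] and Knop's structure theory [17, 18, 19].

We do not obtain an exact criterion for all nonreductive groups. For an arbitrary algebraic group with finite generic stabilizers, Appendix A proves (1.1) in the nonunimodular case, apart from the solutions of one differential equation.

## 2. Setting and main results

Every unitary representation has a largest square integrable subrepresentation. Its orthogonal complement is the *singular part*. Square integrability is unaffected by finite covers and by passing to subgroups of finite index.

Except in Corollary 2.3 and Theorem 2.4, $G$ is the identity component of a reductive real algebraic group. We treat two cases together.

- **(I)** $G\subset Sp(V)$ and $\pi=\mu|_G$. We replace $G$ by its inverse image in the metaplectic group, and put $H=G$ and $\mathcal M=V$.
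- **(II)** $H\subset G$ is a reductive algebraic subgroup and $\pi=L^2(G/H)$. We put $\mathfrak q=\mathfrak g/\mathfrak h$ and $\mathcal M=T^*(G/H)$.

We call $\mathcal M$ the *phase space*. Fix a Cartan involution preserving $H$, with maximal compact subgroups $K_H\subset K$ and Cartan subspaces $\mathfrak a_H\subset\mathfrak a$. Let $W$ be the Weyl group of $\mathfrak a$.

For a module $E$ and $Y\in\mathfrak a_H$, write $E=E_+\oplus E^Y\oplus E_-$ according to the sign of the eigenvalues of $Y$, and set $\rho_E(Y)=\operatorname{tr}(Y|E_+)$. Define
$$\Delta=\rho_V-\rho_{\mathfrak g}\ \text{ in case (I)},\qquad \Delta=\rho_{\mathfrak q}-\rho_{\mathfrak h}\ \text{ in case (II)}.$$
An element $Y\ne0$ is *critical* if $\Delta(Y)=0$. It determines the parabolic subgroup $P=LN$, where $L$ is the centralizer of $Y$ and $\mathfrak n=\mathfrak g_+$. We write $\delta_P=|\det\operatorname{Ad}|_{\mathfrak n}|$, and similarly $\delta_{P\cap H}$.

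**Boundary distributions.** In case (I), realize $\mu$ on $L^2(V_+;\mathcal H_Y)$, where $\mathcal H_Y$ is the oscillator space of $V^Y$. Then
$$(\mu_lf)(x)=|\det l_{V_+}|^{-1/2}\mu^Y_l f(l^{-1}x),\qquad l\in L,\tag{2.1}$$
where $\mu^Y$ is the metaplectic representation of $V^Y$, twisted by a character of finite order. Put
$$c_Y(l)=|\det l_{V_+}|^{-1/2}\langle\mu^Y_lu,u'\rangle,$$
where $u,u'$ are Hermite functions, by which we mean polynomials times the Gaussian. In case (II), put $c_Y=1$. The *boundary distributions* on $L$ are
$$\Theta_Y=\delta_{P\cap H}\,\delta_P^{-1/2}\,c_Y\,dl,\qquad dl=\text{Haar measure of }H\cap L.$$
If $\Delta\ge0$ they are tempered, by (3.4) below. If $Y$ is critical they are invariant under $\exp\mathbb RY$. We denote by $\operatorname{Spec}(Y)$ the closure of the union of the supports of their Fourier transforms. Only finitely many such sets occur.

**The Plancherel density.** Tempered representations are parametrized by pairs $(\delta,\nu)$. Here $B=M_BA_BN_B$ is a cuspidal parabolic subgroup, $\delta$ is a discrete series of $M_B$, and $\nu\in\mathfrak a_B^*$. A parameter for $L$ is also a parameter for $G$.

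The Plancherel measure of $G$ is $p(\delta,\nu)\,d\nu$. Let $\lambda$ be the infinitesimal character, on the Cartan subalgebra attached to $B$. By Harish-Chandra's formula [15, III],
$$p(\delta,\nu)=0\iff\langle\lambda,\alpha^\vee\rangle=0\text{ for a root }\alpha\text{ that is complex, or real with }\varepsilon_\alpha\ne1.\tag{2.2}$$
For a real root $\alpha$, the number $\varepsilon_\alpha$ is the scalar $(-1)^{\langle\rho_\alpha,\alpha^\vee\rangle}\,\frac12\big(\delta(\gamma_\alpha)+\delta(\gamma_\alpha)^{-1}\big)$. The element $\gamma_\alpha$ is the rotation by $\pi$ in the $SL(2)$ of $\alpha$. The form $\rho_\alpha$ is half the sum of the roots whose restriction to $\mathfrak a_B$ is a positive multiple of $\alpha$. In particular, the zero set of $p(\delta,\cdot)$ is a finite union of hyperplanes.

**Theorem 2.1.** *In cases (I) and (II), $\pi$ is square integrable if and only if*

1. *$\Delta\ge0$ on $\mathfrak a_H$, and*
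2. *$p$ vanishes on $\operatorname{Spec}(Y)$ for every critical $Y$.*

*If (1) holds, the singular part of $\pi$ is carried by the sets $\operatorname{Spec}(Y)\cap\{p\neq0\}$, with $Y$ critical.*

Let $\mathfrak D$ be the central element of $U(\mathfrak g)$ whose Harish-Chandra polynomial is $\prod_\alpha\langle\lambda,\alpha^\vee\rangle$, the product being over all roots.

**Theorem 2.2.**

(a) *Suppose that generic points of $\mathcal M$ have finite stabilizers. Then $\pi$ is tempered and its singular part is $\ker\pi(\mathfrak D)$. If moreover $\mathfrak g$ has one conjugacy class of Cartan subalgebras, then $\pi$ is square integrable.*

(b) *Suppose that $G$ and $V$, respectively $G$ and $H$, are complex. Then $\pi$ is square integrable if and only if generic points of $\mathcal M$ have finite stabilizers.*

For $\Sigma\rtimes D\in\mathcal E$, with $\Sigma\subset\operatorname{Sym}(d,\mathbb R)$ and $D\subset GL(d,\mathbb R)$, define $\Phi:\mathbb R^d\to\Sigma^*$ by $\Phi(x)(\sigma)=\langle\sigma x,x\rangle$.

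**Corollary 2.3.** *Let $\Sigma\rtimes D\in\mathcal E$ be nonunimodular, with $D$ the identity component of an algebraic group. Assume that the stabilizers $D_x\subset D_{\Phi(x)}$ are reductive for almost every $x$. Then $\Sigma\rtimes D$ is reproducing if and only if, for almost every $x$, the map $\Phi$ is a submersion at $x$ and the pair $(D_{\Phi(x)},D_x)$ satisfies (1) and (2).*

**Theorem 2.4.** *Let $G$ be the identity component of any algebraic subgroup of $Sp(d,\mathbb R)$ with finite generic stabilizers in $\mathbb R^{2d}$. There is $Z\in U(\mathfrak g)$ such that $\mu(Z)$ is a nonzero differential operator and every vector $u$ of the singular part solves $\mu(Z)u=0$. If $G$ is nonunimodular, then (1.1) holds, with one $\eta$, for all $f$ orthogonal to the $L^2$ solutions of this equation.*

## 3. Preliminary results

We use the following facts from Harish-Chandra's theory [15], in the normalized form of [7]. Fix a finite set of $K$-types and a pair $(B,\delta)$ with $\mathfrak a_B\subset\mathfrak a$. The normalized Eisenstein integral $E(\psi,\nu)$ is a $K$-finite function on $G$. It is smooth in $\nu$ and linear in $\psi$, which ranges over a finite dimensional Hilbert space $\mathcal A_\delta$. For $h\in C_c^\infty(\mathfrak a_B^*,\mathcal A_\delta)$, the wave packet
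$$F_h=\int E(h(\nu),\nu)\,d\nu$$
belongs to the Schwartz space of $G$.

**(E1)** There is a smooth function $\gamma(\nu)\in\operatorname{End}\mathcal A_\delta$, with $\gamma^*\gamma=p(\delta,\nu)$, such that the Fourier transform of $F_{\gamma g}$ is a constant multiple of the Weyl group symmetrization of $g$.

**(E2)** For a parabolic subgroup $P=LN$, let $E_P(k_1,l,k_2)$ be the constant term of $x\mapsto E(k_1xk_2)$. Then
$$E_P(\psi,\nu)=\sum_sE^L(C(s,\nu)\psi,s\nu).$$
The $E^L$ are normalized Eisenstein integrals of $L$, with values in functions on $K\times K$. The operators $C(s,\nu)$ are unitary and smooth in $\nu$. The sum runs, modulo $W_L$, over the embeddings $s:\mathfrak a_B\to\mathfrak a$ induced by $W$ whose image contains the split centre of $\mathfrak l$.

**(E3)** Let $Z\in\mathfrak a$, and suppose that $\beta(Z)=\min_{\alpha\in\mathfrak n}\alpha(Z)\geq0$. Locally uniformly in $\nu$, every $\nu$-derivative of
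$$\delta_P^{1/2}(e^Z)E(k_1e^Zk_2)-E_P(k_1,e^Z,k_2)$$
is $O\big(e^{-\rho_{\mathfrak l}(Z)/2}(1+|Z|)^re^{-\epsilon\beta(Z)}\big)$, for some $r$ and some $\epsilon>0$.

For $X\in\mathfrak a_B$ put $e_X(\nu)=e^{-i\nu(X)}$. The first lemma says that the packets $F_{he_X}$ travel without spreading.

**Lemma 3.1.** *For every $n$, uniformly in $X\in\mathfrak a_B$, $Z\in\mathfrak a$ and $k_1,k_2\in K$,*
$$|F_{he_X}(k_1e^Zk_2)|\le C_n\,e^{-\rho_{\mathfrak g}(Z)/2}\big(1+\operatorname{dist}(Z,WX)\big)^{-n}.$$
*The constant depends only on the support of $h$ and on finitely many of its derivatives.*

*Proof.* We use induction on $\dim G$. Integration in the central variables of $\nu$ is a Euclidean Fourier transform. It gives rapid decay in the central component of $Z-X$, so we may assume that the centre is compact. The case of compact $G$ is trivial.

Take $Z$ dominant, and choose a maximal parabolic subgroup $P$ with $\beta(Z)\ge c|Z|$. By (E3) and integration by parts in $\nu$, replacing $E$ by $\delta_P^{-1/2}E_P$ causes an error
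$$O\big(e^{-\rho_{\mathfrak g}(Z)/2}\,e^{-\epsilon'|Z|}\,(1+|X|)^{-n}\big).\tag{3.1}$$
By (E2), what remains is $\delta_P^{-1/2}$ times a finite sum of wave packets on $L$, with $X$ replaced by $sX$. The induction hypothesis applies to these. ∎

We now encode $\pi$ by distributions $\Theta=c\,dh$ on $H$. In case (I), $c(g)=\langle\mu_gf,f'\rangle$ with $f,f'$ Hermite functions. In case (II), $c=1$. In polar coordinates,
$$\Theta(F)=\int_{\mathfrak a_H^+}\int_{K_H\times K_H}c(k_1e^Zk_2)\,F(k_1e^Zk_2)\,J_H(Z)\,dk_1\,dk_2\,dZ,$$
where $J_H$ is the usual product of hyperbolic sines.

Fix a critical $Y\in\mathfrak a_H^+$. Let $\Theta_Y^{k_1,k_2}$, with density $\theta^{k_1,k_2}$, be the following boundary distribution. In case (II) it is $\Theta_Y$. In case (I) it corresponds to
$$u=(\mu_{k_2}f)(0),\qquad u'=\int_{V_+}(\mu_{k_1}^{-1}f')(x)\,dx.$$

**Lemma 3.2.** *Assume $\Delta\ge0$. On $\mathfrak a_H^+$,*
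$$e^{-\rho_{\mathfrak g}(Z)/2}J_H(Z)\,|c(k_1e^Zk_2)|\le Ce^{-\Delta(Z)/2}.\tag{3.2}$$
*In a conic neighbourhood of $Y$, with suitable normalizations of the Jacobians,*
$$\delta_P^{-1/2}(e^Z)J_H(Z)\,c(k_1e^Zk_2)=J_{H\cap L}(Z)\,\theta^{k_1,k_2}(e^Z)+O\big(e^{\rho_{\mathfrak l}(Z)/2-\epsilon|Z|}\big).\tag{3.3}$$
*On the whole positive chamber of $H\cap L$,*
$$e^{-\rho_{\mathfrak l}(Z)/2}J_{H\cap L}(Z)\,|\theta^{k_1,k_2}(e^Z)|\le C.\tag{3.4}$$

*Proof.* We have $J_H\le Ce^{\rho_{\mathfrak h}}$. Near the ray through $Y$ we also have $J_H=\delta_{P\cap H}J_{H\cap L}\,(1+O(e^{-\epsilon|Z|}))$. This proves (3.2) and (3.3) in case (II).

In case (I), diagonalize $\mathfrak a$ in the Schrödinger model. This gives
$$|\langle\mu_{e^Z}f,f'\rangle|\le Ce^{-\rho_V(Z)/2},$$
with $C$ controlled by Schwartz seminorms, and (3.2) follows. By (2.1),
$$\langle\mu_{e^Z}f,f'\rangle=|\det e^Z_{V_+}|^{-1/2}\int_{V_+}\langle\mu^Y_{e^Z}f(e^{-Z}x),f'(x)\rangle\,dx.$$
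Near the ray through $Y$, the map $e^{-Z}$ contracts $V_+$ exponentially. Replace $f(e^{-Z}x)$ by $f(0)$, and estimate the difference by the preceding bound for $V^Y$. This proves (3.3).

Finally, the same estimates bound the left side of (3.4) by $Ce^{-\Delta_Y(Z)/2}$, where $\Delta_Y(Z)=\lim_{t\to\infty}\Delta(Z+tY)\ge0$. ∎

## 4. The spectral measure

Suppose that $\Delta(Y)<0$ for some $Y$. In case (II), $\pi$ is not tempered by [4]. In case (I), the Gaussian coefficient has size $e^{-\rho_V/2}$. It therefore violates the bound by Harish-Chandra's function that holds for $K$-finite tempered coefficients [9]. So condition (1) is necessary, and we assume it throughout this section.

By (3.2), $\Theta$ and $\pi$ are tempered. By (E1), the functionals
$$\sigma(g)=\Theta(F_{\gamma g})$$
are Radon measures on $\mathfrak a_B^*$. They are the matrix entries of the spectral measure of $\pi$ on the series $(B,\delta)$. In case (II), to see this, convolve $\Theta$ on both sides with wave packets, which produces matrix coefficients of $\pi$.

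Thus $\pi$ is square integrable if and only if all these measures are absolutely continuous. We study them through the functions
$$t_h(X)=\Theta(F_{he_X}),\qquad X\in\mathfrak a_B.$$
Note that $t_{\gamma g}$ is the Fourier transform of the measure $g\sigma$.

### 4.1. Reduction to the boundary

For a function $\Psi(k_1,l,k_2)$ put
$$\Theta^\partial_Y(\Psi)=\int_{K_H\times K_H}\Theta_Y^{k_1,k_2}\big(\Psi(k_1,\cdot,k_2)\big)\,dk_1\,dk_2.$$
Let $X_0\in\mathfrak a_B$ and $Y\in WX_0$. There is exactly one $s$ in (E2) with $sX_0=Y$, because the stabilizer of $Y$ in $W$ is $W_L$. Let $\Psi_{Y,X}$ be the corresponding term in the constant term of $F_{he_X}$. It is a wave packet on $L$.

**Proposition 4.1.** *The function $t_h$ is bounded. Every $X_0\ne0$ has a conic neighbourhood on which, for all $n$,*
$$t_h(X)=\sum_{Y}\Theta^\partial_Y(\Psi_{Y,X})+O(|X|^{-n}).\tag{4.1}$$
*The sum is over the critical $Y\in\mathfrak a_H^+\cap WX_0$. Each term is unchanged when $X$ is replaced by $X+tX_0$.*

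*Proof.* By Lemma 3.1 and (3.2), the integrand of $t_h(X)$ in polar coordinates is
$$O\Big(e^{-\Delta(Z)/2}\big(1+\operatorname{dist}(Z,WX)\big)^{-n}\Big).$$
Hence $t_h$ is bounded.

Take small disjoint cones about the points of $\mathfrak a_H^+\cap WX_0$, and let $X$ lie in a smaller cone about $X_0$. Outside these cones, $\operatorname{dist}(Z,WX)\ge c(|Z|+|X|)$, so that region contributes $O(|X|^{-n})$. So does the cone about a noncritical point, since there $\Delta(Z)\ge c|Z|$.

In the cone about a critical $Y$ we have $\beta(Z)\ge c|Z|$. We make four replacements, each with error $O(|X|^{-n})$.

1. Replace $F_{he_X}$ by $\delta_P^{-1/2}$ times its constant term. The error is controlled by (3.1) and (3.2).
2. Discard the terms with $sX_0\ne Y$. By Lemma 3.1 for $L$, they are concentrated near $W_LsX$, at distance at least $c(|Z|+|X|)$ from $Z$.
3. Apply (3.3). The error is controlled by Lemma 3.1 for $L$.
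4. Extend the integral to the whole positive chamber of $H\cap L$. The added part is controlled by (3.4) and Lemma 3.1 for $L$.

The result is $\Theta_Y^\partial(\Psi_{Y,X})$, written in polar coordinates on $H\cap L$.

Replacing $X$ by $X+tX_0$ translates $\Psi_{Y,X}$ by $e^{tY}$. The boundary distributions are invariant under this translation. ∎

### 4.2. The zeros of the Plancherel density

**Proposition 4.2.** *The measures $\sigma$ give no mass to $\{p=0\}$.*

*Proof.* Let $\{\nu:\nu(X_0)=0\}$ be one of the hyperplanes on which $p(\delta,\cdot)$ vanishes. By (E1), $\gamma$ vanishes on it too. So for $g\in C_c^\infty$ we can write $\gamma(\nu)g(\nu)=\nu(X_0)h(\nu)$ with $h\in C_c^\infty$. Then
$$\int e^{-it\nu(X_0)}g\,d\sigma=i\,\frac d{dt}\,t_h(tX_0).$$
Average over $t\in[0,T]$ and let $T\to\infty$. The right side tends to zero because $t_h$ is bounded. By dominated convergence, the left side tends to the integral of $g\,d\sigma$ over the hyperplane. ∎

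### 4.3. Proof of Theorem 2.1

Let $g$ be supported in $\{p\neq0\}$ and away from the Weyl conjugates of the sets $\operatorname{Spec}(Y)$, with $Y$ critical. Put $h=\gamma g$. Every boundary term in (4.1) vanishes. By compactness of the sphere, $t_h$ decreases rapidly, so $g\sigma$ has a smooth density.

Together with Proposition 4.2, this proves the last assertion of the theorem. It also proves that (1) and (2) are sufficient.

Conversely, suppose that $\pi$ is square integrable. If $h$ is supported in $\{p\ne0\}$, then $h=\gamma g$ with $g\in C_c^\infty$. The Riemann–Lebesgue lemma gives $t_h(tX_0)\to0$, and (4.1) yields
$$\sum_Y\Theta^\partial_Y(\Psi_{Y,0})=0.\tag{4.2}$$

Fix a critical $Y_0\in\mathfrak a_H^+$ and its Levi subgroup $L$. Let $\psi$ be a wave packet on $L$ whose parameters lie in $\{p\ne0\}$. We may take $Y_0\in\mathfrak a_B$ and $X_0=Y_0$. For $K$-finite functions $a_1,a_2$ on $K$, put
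$$\Psi(k_1,l,k_2)=\int_{K_L\times K_L}a_1(k_1m_1)\,\psi(m_1^{-1}lm_2^{-1})\,a_2(m_2k_2)\,dm_1\,dm_2,$$
where $K_L=K\cap L$. The operators $C(s,\nu)$ are invertible. Hence, for a large enough set of $K$-types, $\Psi=\Psi_{Y_0,0}$ for some $h$ supported in $\{p\neq0\}$.

If $Y=wY_0$, then $\Psi_{Y,0}(k_1,l,k_2)=\Psi(k_1w,w^{-1}lw,w^{-1}k_2)$. So (4.2) is an identity in $a_1$ and $a_2$, and it extends to all continuous $a_1,a_2$.

The term of $Y=wY_0$ involves only the values of $a_1$ on $K_HwK_L$. This compact set misses the identity unless $Y$ is $K_H$-conjugate to $Y_0$. In that case the term equals the term of $Y_0$.

Now let $a_1,a_2\geq0$ concentrate at the identity. After normalization, (4.2) becomes $\Theta^{1,1}_{Y_0}(\psi)=0$. In case (I), the functions $f(0)$ and $\int f'$ are arbitrary Hermite functions. Therefore $\operatorname{Spec}(Y_0)$ misses $\{p\ne0\}$. ∎

## 5. Stabilizers in phase space

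### 5.1. The complex picture

In this subsection all groups and spaces are complexified. Let $\mathfrak t_H\subset\mathfrak t$ be Cartan subalgebras. We regard $\Delta$ as a function on the real span of the cocharacters in $\mathfrak t_H$. We identify central elements of $U(\mathfrak g)$ with their Harish-Chandra polynomials.

**Lemma 5.1.**

(a) *If generic stabilizers in $\mathcal M$ are finite, then $\Delta\ge0$.*

(b) *If $\Delta\ge0$, the Lie algebra of a generic stabilizer is conjugate to an algebraic subalgebra $\mathfrak s\subset\mathfrak t_H$. The moment image and $G\cdot\mathfrak s^\perp$ have the same closure, where $\mathfrak s^\perp\subset\mathfrak t^*$. Moreover, $\Delta=0$ on the real points of $\mathfrak s$.*

(c) *Under the hypothesis of (b), every central $z$ that vanishes on $\mathfrak s^\perp$ annihilates $\Theta$. It also annihilates $\chi\Theta$ if $\chi$ is a rational power of an algebraic character of $H$ and $d\chi|_{\mathfrak s}=0$.*

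*Proof.* The last claim in (b) follows from the first. Indeed, at a generic point $v$, the algebra $\mathfrak s$ acts trivially on $T_v\mathcal M/\mathfrak gv$, and $\mathfrak gv\simeq\mathfrak g/\mathfrak s$.

*Case (II).* Benoist and Kobayashi [5] prove that $\rho_{\mathfrak h}\le\rho_{\mathfrak q}$ if and only if the generic stabilizer of $\mathfrak h$ in $\mathfrak q$ is abelian. This stabilizer is reductive. The description of the moment image is then given by [17]. This proves (a) and (b).

By [18], the kernel of the action of the centre on $G/H$ consists of the polynomials that vanish on $\rho+\mathfrak s^\perp$. Here $\rho$ is the half sum of the positive roots. It lies in $\mathfrak s^\perp$, because $G/H$ has an invariant volume form. For the twisted statement, apply this to the quotient of $G\times\mathbb C^\times$ by the graph of the character.

*Case (I), parts (a) and (b).* We recall Knop's algorithm [19]. A highest weight $\chi$ of $V$ is *terminal* in two situations: when it is a character of $G$, and when $2\chi$ is a root and $\chi$ has multiplicity one. In the second situation it belongs to the defining representation of a symplectic factor.

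If $\chi$ is not terminal, let $R=\{\alpha:\langle\chi,\alpha^\vee\rangle>0\}$. Delete $\pm R$ from the roots and $\pm(\chi-R)$ from the weights. What remains is a symplectic representation of a Levi subgroup, and it contains $\pm\chi$ as characters.

The process stops at a Levi subgroup $G_1$ for which all highest weights are terminal. Let $\mathfrak b$ be the span of the remaining weights that are characters of $G_1$. Knop's theorem states that $V$ and $\mathfrak b$ have the same image in the quotient of $\mathfrak t^*$ by the Weyl group.

We claim that $\Delta\ge0$ if and only if $G_1$ is a torus. In one step of the algorithm, delete also one copy of $\pm\chi$. This does not affect the later steps, and it gives $\Delta=\Delta'+\phi$, where
$$\phi(Y)=|\chi(Y)|+\sum_{\alpha\in R}\big(|\chi(Y)-\alpha(Y)|-|\alpha(Y)|\big).$$

Let $Y$ be regular, and let $n_\pm$ count the $\alpha\in R$ with $\pm\alpha(Y)>0$. As $Y$ moves through its Weyl orbit, one wall at a time, $n_+$ goes from $0$ to $|R|$ in steps of at most one. So some conjugate of $Y$ has $|n_+-n_-|\le1$.

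For this conjugate, each root whose sign is opposite to that of $\chi(Y)$ contributes $|\chi(Y)|$ to the sum. Every other root contributes at least $-|\chi(Y)|$. Hence $\phi(Y)\ge0$. Since $\Delta$ is continuous and Weyl invariant, induction gives $\Delta\ge0$ when $G_1$ is a torus.

If $G_1$ is not a torus, let $Y$ be the coroot of one of its long roots. All the functions $\phi$ vanish at $Y$, and the terminal representation gives $\Delta(Y)\le1-2<0$. The claim follows.

Finite generic stabilizers make the moment map dominant. Then $\mathfrak b=\mathfrak t^*$, so $G_1$ is a torus, and (a) follows.

If $G_1$ is a torus, no coroot vanishes on $\mathfrak b$, because each root was deleted at some step. Generic moment values are therefore conjugate to regular elements of $\mathfrak b$. The stabilizer algebra of a point is the annihilator of the image of the differential of the moment map. This proves (b), with $\mathfrak s^\perp=\mathfrak b$.

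*Case (I), part (c).* Grade $V$ and $\mathfrak g$ by a generic real element of $\mathfrak s$, and write $V_0$, $\mathfrak g_0$ for the parts of degree zero. By (b), $G\cdot V_0$ is dense. For generic $v\in V_0$, the maps
$$\mathfrak g_\pm\to V_\pm,\qquad X\mapsto Xv,\tag{5.1}$$
are therefore isomorphisms of $\mathfrak s$-modules.

Let $\mathcal W$ and $\mathcal W_0$ be the Weyl algebras of $V$ and $V_0$. Consider
$$\mathcal N=\mathcal W/\mathcal WV_+\simeq S(V_-)\otimes\mathcal W_0.$$
It is a left $\mathcal W$-module, and each graded piece is a free right $\mathcal W_0$-module of finite rank.

The subspace $1\otimes\mathcal W_0$ is killed by $\mathfrak g_+$. The algebra $\mathfrak s$ acts on it by $-\frac12\operatorname{tr}_{V_+}=-\frac12\operatorname{tr}_{\mathfrak g_+}$. This cancels the shift in the Harish-Chandra projection to $U(\mathfrak g_0)$. Hence $z$ kills $1\otimes\mathcal W_0$, and thus also $U(\mathfrak g_-)(1\otimes\mathcal W_0)$.

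For $X_i\in\mathfrak g_-$, the part of $X_1\cdots X_r\cdot1$ of top degree in $v\in V_0$ is $(X_1v)\cdots(X_rv)$. By (5.1), the submodule killed by $z$ has full rank in every graded piece. Since $z$ is right $\mathcal W_0$-linear, it kills $\mathcal N$. As $\mathcal W$ is simple, $z=0$ in $\mathcal W$.

Twisting by $\chi$ translates infinitesimal characters by $d\chi\in\mathfrak s^\perp$, which gives the remaining assertion. ∎

### 5.2. Proof of Theorem 2.2

(a) Lemma 5.1(a) gives $\Delta\geq0$, also after complexification. Let $Y$ be critical. Let $\mathcal M^Y$ be $V^Y$ in case (I) and $T^*(L/H\cap L)$ in case (II), and let $\Delta_L$ be the corresponding function for $L$. For small $|t|$,
$$\Delta(Y+tZ)=t\,\kappa(Z)+|t|\,\Delta_L(Z).$$
Here $\kappa$ is a character of $\mathfrak h\cap\mathfrak l$, and $\Theta_Y$ is the distribution attached to $(L,\mathcal M^Y)$, twisted by $e^{-\kappa/2}$.

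Taking both signs of $t$ gives $\Delta_L\ge0$. So Lemma 5.1(b) applies to $(L,\mathcal M^Y)$ and yields a subalgebra $\mathfrak s$. On $\mathfrak s$ we have $\Delta_L=0$, and hence $\kappa=0$. By Lemma 5.1(c), the infinitesimal characters in $\operatorname{Spec}(Y)$ are conjugate to points of $\mathfrak s^\perp$.

We claim that $\alpha^\vee\in\mathfrak s$ for some root $\alpha$ of $\mathfrak n$. Suppose not, and let $\xi$ be the moment of a generic $v\in\mathcal M^Y$. Then the pairing $\xi([X,X'])$ between $\mathfrak g_+$ and $\mathfrak g_-$ is nondegenerate. This pairing is the symplectic product of $Xv$ and $X'v$. So the maps $\mathfrak g_\pm\to(T_v\mathcal M)_\pm$ are injective.

Since $\Delta(Y)=0$, the trace of $Y$ is the same on both sides, and the maps are bijective. Thus $G\cdot\mathcal M^Y$ is dense after complexification. A generic point is then fixed by a conjugate of $\exp\mathbb RY$, contrary to the hypothesis. This proves the claim.

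Consequently $\mathfrak D$ vanishes on every $\operatorname{Spec}(Y)$. By Theorem 2.1, the singular part lies in $\ker\pi(\mathfrak D)$. The reverse inclusion holds because $\{\mathfrak D=0\}$ has Plancherel measure zero.

If $\mathfrak g$ has one class of Cartan subalgebras, there are no real roots. An imaginary coroot never vanishes on the parameter of a discrete series. So the vanishing root is complex, and $p=0$ on $\operatorname{Spec}(Y)$ by (2.2). Theorem 2.1 gives square integrability.

(b) Sufficiency is contained in (a). Conversely, if $\pi$ is square integrable, then $\Delta\ge0$ and Lemma 5.1(b) applies.

If $\mathfrak s\ne0$, then Lemma 5.1(c) gives a nonzero central element $z$ of the holomorphic enveloping algebra that annihilates $\pi$. On each principal series of the complex group $G$, such an element acts by a nonzero polynomial in $\nu$. So $z$ is injective on $L^2(G)$, a contradiction. ∎

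### 5.3. Reproducing groups

*Proof of Corollary 2.3.* The orbits of $D$ are locally closed. By Mackey's theory, $\mu$ is the direct integral, over the orbits in $\Sigma^*$, of the representations induced from $\Sigma\rtimes D_y$ by $e^{\pi iy}\otimes L^2(\Phi^{-1}(y))$; see [10]. Up to multiplicity, the regular representation has the same form, with Lebesgue measure on $\Sigma^*$ and with $L^2(D_y)$ as fibre.

Hence $\mu$ is square integrable exactly when two conditions hold. First, $\Phi$ must carry Lebesgue measure to an absolutely continuous measure class, that is, $\Phi$ must be a submersion almost everywhere. Second, almost every $L^2(\Phi^{-1}(y))$ must be square integrable for $D_y$.

The latter representation is a direct integral of the spaces $L^2(D_y/D_x)$. Reductive algebraic subgroups fall into countably many conjugacy classes, so it is square integrable if and only if almost all of these spaces are. Now apply Theorem 2.1 and Führ's theorem. ∎

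**Remark 5.1.** Let $SL(2,\mathbb R)$ act on $\mathbb R^2\otimes\mathbb R^{a,b}$ with $a+b=2$. The coroot $Y$ is critical and $V^Y=0$. So $\operatorname{Spec}(Y)$ is a single point $(\delta,0)$, where $\delta(-I)$ is the scalar by which $-I$ acts on the Gaussian.

This scalar is $1$ in signature $(1,1)$ and $-1$ in signature $(2,0)$. Since $\varepsilon_\alpha=-\delta(-I)$, only the first representation is square integrable. This agrees with the classical decomposition in [16].

Multiply each group by the "$ax+b$" subgroup of $Sp(1,\mathbb R)$. We obtain two subgroups of $Sp(3,\mathbb R)$ that are conjugate in $GL(6,\mathbb R)$, and exactly one of them is reproducing. So the linear action on phase space alone cannot decide the question.

**Remark 5.2.** For $SL(3,\mathbb R)/SL(2,\mathbb R)$ and $SU(2,1)/SU(1,1)$, the coroot $Y=\alpha^\vee$ of $H$ is critical and $L$ is a Cartan subgroup. The set $\operatorname{Spec}(Y)$ consists of the unitary characters of $L$ that are trivial on $H\cap L$, a group that contains $\gamma_\alpha$.

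In the first case $\rho_\alpha=\alpha/2$, so $\varepsilon_\alpha=-1$ and $p=0$. In the second case $\rho_\alpha=\alpha$, so $\varepsilon_\alpha=1$, and $p\ne0$ at the nontrivial characters. This proves the assertion made in the introduction.

By Theorem 2.2, $L^2(SL(3,\mathbb C)/SL(2,\mathbb C))$ is also square integrable. The strict inequality of [21] is therefore not necessary, even for complex groups.

## Appendix A. Arbitrary algebraic subgroups

We prove Theorem 2.4. The first step is a growth argument, close in spirit to Bavula's use of filter dimension [3].

**Lemma A.1.** *Let $E$ be a smooth irreducible affine variety with $\dim E<\dim\mathfrak g$. Two homomorphisms from $U(\mathfrak g)$ to the differential operators on $E$, with commuting images, cannot both be injective.*

*Proof.* Put $e=\dim E$ and $n=\dim\mathfrak g$. After shrinking $E$, we have étale coordinates $x_1,\dots,x_e$. Filter the ring of operators by a finite generating set that contains the $x_j$, the $\partial_j$ and both images of $\mathfrak g$. The filtered pieces satisfy $\dim\mathcal F_k\le Ck^{2e}$. Let $\mathcal D$ be the skew field of fractions.

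Suppose that both maps are injective. Let $u_1,\dots,u_m$ and $v_1,\dots,v_m$ be bases of the two images of $U_{\le k}(\mathfrak g)$, so that $m\ge ck^n$.

We claim that the maps $y\mapsto yu_i$ on $\mathcal F_{Ck}$ are left linearly independent over $\mathcal D$. Suppose that $\sum_i d_iyu_i=0$ for all $y\in\mathcal F_{Ck}$. Taking iterated commutators with the $x_j$ and $\partial_j$, we find
$$\sum_id_i\,\partial^\beta u_{i,\alpha}=0\qquad(|\beta|\le C'k),$$
where $u_i=\sum_\alpha u_{i,\alpha}\partial^\alpha$. The $u_{i,\alpha}$ have degree $O(k)$. By Bézout's theorem, a nonzero function of that degree vanishes at a fixed point to order $O(k)$. So for large $C$ this linear system has rank $m$, and all $d_i$ vanish.

Hence there are $y_1,\dots,y_m\in\mathcal F_{Ck}$ for which the matrix $(y_ju_i)$ is invertible over $\mathcal D$. If $\sum_j y_jb_j=0$, with $b_j$ in the second image, then $\sum_jy_ju_ib_j=0$ for all $i$. Therefore all $b_j$ vanish.

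The $m^2$ elements $y_jv_l$ of $\mathcal F_{(C+1)k}$ are thus linearly independent. This gives $k^{2n}=O(k^{2e})$, a contradiction. ∎

*Proof of Theorem 2.4.* Send $g$ to its graph in the complex Lagrangian Grassmannian of $V\oplus V^-$, where $V=\mathbb R^{2d}$ and $V^-$ carries the opposite form. The Bargmann kernel of $\mu_g$ is $c_0(g)$ times the exponential of a quadratic form [12, Chapter 4], and $|c_0|\le1$. The coefficients of this form are the coordinates of the graph in an affine chart $\Omega$, which contains all real Lagrangians. So every Hermite coefficient of $\mu$ has the form $c_0r$, with $r$ regular on $\Omega$.

By equivariant resolution, choose a smooth $G_{\mathbb C}\times G_{\mathbb C}$-equivariant compactification of $G_{\mathbb C}$, with boundary a divisor, to which the graph map extends. Let $\Omega'$ be the inverse image of $\Omega$. Then $G$ is relatively compact in $\Omega'$.

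Left and right differentiation of $c_0r$ act on $r$ through first order operators. These are regular on $\Omega'$, and their vector fields are tangent to the boundary. They therefore act on $\mathcal I_E^j/\mathcal I_E^{j+1}$, for each boundary component $E$ with ideal sheaf $\mathcal I_E$. By Lemma A.1, the left or the right action of $U(\mathfrak g)$ on this line bundle has a nonzero kernel.

The ring $U(\mathfrak g)$ is a domain, so finite products and intersections of nonzero ideals are nonzero. Apply the kernels in increasing order of $j$. For each $q$ we obtain a nonzero ideal $I$ with the following property: for $Z_1\in I$ and every Hermite function $f$, the quotient
$$\langle\mu_g\mu(Z_1)f,\mu(Z_1)f\rangle/c_0(g)$$
vanishes to order $q$ along the boundary.

The entries of $g$ have poles of bounded order along the boundary. For large $q$, the coefficient therefore decays faster than any prescribed power of $\|g\|$, and it belongs to $L^2(G)$. A square integrable positive definite function is a coefficient of the regular representation [11, 13.8.6]. So $\mu(Z_1)f$ is orthogonal to the singular part.

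Take $Z_1\neq0$ and put $Z=Z_1^*$. Every singular vector then solves $\mu(Z)u=0$. Since generic stabilizers are finite, the moment map is dominant. Hence $\mu(Z)$ has a nonzero principal symbol. The last assertion is Führ's theorem, applied to the square integrable part. ∎
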